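# SUBMODULARITY AND TIME-CONSISTENT NONLINEAR EXPECTATIONS

Claude

*Autonomous unpublished manuscript*

Submodularity extends the theory of concave capacities to functionals that need not be positively homogeneous. Time consistency is the nonlinear form of the tower property. We determine which expectations on a Brownian filtration have both properties. A $g$-expectation is submodular if and only if $g=\theta_t\cdot z+\frac12\gamma_t|z|^2$, where the process $\gamma$ is nonnegative and has nondecreasing paths. We then remove the growth condition on $g$. A time-consistent convex risk measure that has the Fatou property and dominates the mathematical expectation is submodular if and only if it is entropic, with a risk aversion in $[0,\infty]$ that never decreases.

**1. Introduction.** Mathematical expectation satisfies the lattice identity

$$(0.1)\qquad E[\xi\vee\eta]+E[\xi\wedge\eta]=E\xi+E\eta$$

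and the tower property

$$(0.2)\qquad E\big[E[\xi|\mathcal F_t]\big]=E\xi .$$

Each has a nonlinear theory of its own. A functional $\mathcal E$ is called submodular if (0.1) is relaxed to

$$(0.3)\qquad \mathcal E[\xi\vee\eta]+\mathcal E[\xi\wedge\eta]\le \mathcal E[\xi]+\mathcal E[\eta].$$

The classical examples are the integrals of Choquet (1953) with respect to concave capacities, such as expected shortfall. A family $\mathcal E[\cdot|\mathcal F_t]$ is called time-consistent if it retains (0.2). Here the main examples are the $g$-expectations of Peng (1997), which are defined by backward stochastic differential equations (BSDEs).

Chateauneuf and Cornet (2018) showed that a monotone, cash additive, positively homogeneous functional satisfying (0.3) is a Choquet integral. Without homogeneity the class is much larger. Its members are still convex, by Marinacci and Montrucchio (2008) and Wang and Yu (2026). Wang and Yu decide submodularity within four families of law-invariant risk measures, and they point out that the general picture is far from complete.

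On the dynamic side, Chen, Chen and Davison (2005) proved that a $g$-expectation with a deterministic Lipschitz generator is a Choquet integral only if it is linear. Hu (2009) treated several Brownian motions. Delbaen (2021) obtained linearity for comonotonic, time-consistent, Lebesgue-continuous concave utilities on conditionally atomless filtrations. All of these results concern positively homogeneous functionals. A second group of results assumes law invariance instead and arrives at the entropic risk measure; see Kupper and Schachermayer (2009) and the recent work of Bensaid et al. (2026) and Beiglböck, Pesenti and Sylvestre (2026).

This leaves the following question. If neither homogeneity nor law invariance is assumed, which time-consistent expectations are submodular?

We answer it for Brownian filtrations. The constant-parameter entropic expectations are not the only solutions. Risk aversion may be random and may depend on time, but it must increase along every path, and it cannot depend on the size or the direction of the risk. Theorem 1 proves this for $g$-expectations with random generators, in any dimension, with no convexity or differentiability assumption. Theorem 2 extends it to dynamic risk measures that need not come from a BSDE. We do not settle the static classification, or the case of filtrations with jumps.

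**2. Notation and lemmas.** Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$ and let $(\mathcal F_t)_{0\le t\le T}$ be its augmented filtration, with $\mathcal F=\mathcal F_T$. We write $L^\infty$ for $L^\infty(\Omega,\mathcal F,P)$.

*Submodular functionals.*

DEFINITION 1. A map $\mathcal E$ on $L^\infty$, with real numbers or random variables as values, is *submodular* if (0.3) holds almost surely for all $\xi,\eta\in L^\infty$.

For $\gamma>0$ put $u_\gamma(x)=(e^{\gamma x}-1)/\gamma$, and put $u_0(x)=x$.

LEMMA 1. *Let $x_0\le x_1\wedge x_2$ and $x_1\vee x_2\le x_3$. If*

$$(1)\qquad u_\gamma(x_3)+u_\gamma(x_0)\le u_\gamma(x_1)+u_\gamma(x_2),$$

*then* (1) *also holds with $\gamma$ replaced by any $\gamma'\in[0,\gamma]$.*

PROOF. The function $\psi=u_{\gamma'}\circ u_\gamma^{-1}$ is increasing and concave. Put $v_i=u_\gamma(x_i)$. Then $v_0\le v_1$ and $0\le v_3-v_1\le v_2-v_0$, so

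$$\psi(v_3)-\psi(v_1)\le\psi(v_0+v_3-v_1)-\psi(v_0)\le\psi(v_2)-\psi(v_0).\qquad\square$$

*BSDEs and $g$-expectations.* A generator is a function $g(t,\omega,y,z)$ on $[0,T]\times\Omega\times\mathbf R\times\mathbf R^d$ that is predictable for each $(y,z)$. We assume, for some constant $C$:

(H.1) $g(t,y,0)=0$;

(H.2) $|g(t,y,z)-g(t,y',z')|\le C|y-y'|+C(1+|z|+|z'|)|z-z'|$.

In particular $|g(t,y,z)|\le C(1+|z|)|z|$. Both Lipschitz and quadratic generators are allowed. Consider the equation

$$(2)\qquad Y_t=\xi+\int_t^Tg(r,Y_r,Z_r)\,dr-\int_t^TZ_r\cdot dW_r .$$

We say that $Z$ is in BMO if $E[\int_\tau^T|Z_r|^2dr\,|\,\mathcal F_\tau]$ is bounded uniformly over stopping times $\tau$. The next lemma is standard; see Kobylanski (2000) and Hu, Imkeller and Müller (2005).

LEMMA 2. *For $\xi\in L^\infty$, equation* (2) *has a unique solution with $Y$ bounded. The process $Z$ is in BMO, with a bound that depends only on $C$, $T$ and $\|\xi\|_\infty$. Moreover, $Y$ is nondecreasing in $\xi$, and $\operatorname{ess\,inf}\xi\le Y\le\operatorname{ess\,sup}\xi$.*

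DEFINITION 2. The $g$-expectation of $\xi$ is $\mathcal E_g[\xi]=Y_0$. The conditional $g$-expectation is $\mathcal E_g[\xi|\mathcal F_t]=Y_t$.

We shall use two facts from Kazamaki (1994). The first is the energy inequality.

LEMMA 3. *Let $A$ be continuous, adapted and nondecreasing, with $A_0=0$. If $E[A_T-A_\tau|\mathcal F_\tau]\le a$ for all stopping times $\tau$, then $E[A_T^k]\le k!\,a^k$ for all integers $k\geq 1$.*

The second is the reverse Hölder inequality, which gives the last part of the following linearization lemma.

LEMMA 4. *Let $(Y,Z)$ solve* (2). *Let $X$ be a bounded process with*

$$dX_r=-\big(g(r,X_r,\zeta_r)-D_r\big)\,dr+\zeta_r\cdot dW_r,$$

*where $\zeta$ is in BMO and $\int_0^T|D_r|\,dr$ has moments of all orders. There are predictable $\alpha,\beta$ with $|\alpha|\le C$ and $|\beta|\le C(1+|Z|+|\zeta|)$ such that*

$$\Gamma_t=\exp\Big(\int_0^t\big(\alpha_r-\tfrac12|\beta_r|^2\big)dr+\int_0^t\beta_r\cdot dW_r\Big)$$

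*satisfies*

$$(3)\qquad \Gamma_t(Y_t-X_t)=E\Big[\Gamma_T(\xi-X_T)+\int_t^T\Gamma_rD_r\,dr\,\Big|\,\mathcal F_t\Big].$$

*There are $m>1$ and $c$, depending only on $C$, $T$ and the BMO bounds of $Z$ and $\zeta$, such that $E[\sup_{r\ge t}(\Gamma_r/\Gamma_t)^m\,|\,\mathcal F_t]\le c$.*

PROOF. By (H.2) we can write $g(r,Y,Z)-g(r,X,\zeta)=\alpha(Y-X)+\beta\cdot(Z-\zeta)$ with the stated bounds. Since $\beta$ is in BMO, the moment bound follows from Theorems 2.3 and 3.1 of Kazamaki (1994) and Doob's inequality. By Itô's formula, $\Gamma(Y-X)+\int\Gamma D\,dr$ is a local martingale. Its supremum is integrable by Hölder's inequality, and (3) follows. $\square$

Taking $D=0$ shows that, for $\xi,\eta$ in a fixed ball of $L^\infty$,

$$(4)\qquad |\mathcal E_g[\xi]-\mathcal E_g[\eta]|\le c\,\|\xi-\eta\|_{L^{m'}},\qquad m'=m/(m-1).$$

EXAMPLE 1. Let $g=\frac12\gamma|z|^2$ with a constant $\gamma\ge0$. Then $u_\gamma(\mathcal E_g[\xi])=E[u_\gamma(\xi)]$. The right-hand side satisfies the lattice identity, so $\mathcal E_g$ is submodular by Lemma 1 with $\gamma'=0$.

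**3. Main result.**

THEOREM 1. *Let $g$ satisfy* (H.1) *and* (H.2). *The following are equivalent:*

(i) *$\mathcal E_g[\cdot]$ is submodular.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is submodular for every $t\in[0,T]$.*

(iii) *There are a bounded predictable process $\theta$ and a bounded, nonnegative, adapted process $\gamma$ with nondecreasing left-continuous paths such that, $dt\times dP$-almost everywhere,*

$$(5)\qquad g(t,y,z)=\theta_t\cdot z+\tfrac12\gamma_t|z|^2\qquad\text{for all }(y,z).$$

The proof of necessity uses two nonnegative processes that first move together and then move in opposite directions until one of them vanishes. The first stage works against submodularity, by an amount measured by one second difference of $g$. The second stage works in its favor, by an amount measured by another. If the two stages are consecutive, we find that all second differences agree, which gives (5). If a waiting period separates them, we find that $\gamma$ is nondecreasing.

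Recovering a generator from short time intervals goes back to Briand et al. (2000). Testing a $g$-expectation on two random variables whose $Z$-processes have opposite signs is a technique of Chen, Chen and Davison (2005).

For $h\ne0$ define the bounded process

$$\Delta_r(y,z,h)=\frac{g(r,y,z+h)+g(r,y,z-h)-2g(r,y,z)}{|h|^2}.$$

LEMMA 5. *Suppose that $\mathcal E_g[\cdot]$ is submodular. Fix $y\in\mathbf R$ and $z,z',h,h'\in\mathbf R^d$ with $h,h'\neq0$. Then, for almost every $s$,*

$$\Delta_s(y,z,h)\le\Delta_s(y,z',h')\qquad\text{a.s.}$$

PROOF. Write $\Delta$ and $\Delta'$ for the two processes. By Lebesgue's differentiation theorem in $L^1(P)$, almost every $s\in(0,T)$ satisfies

$$(6)\qquad \frac1\delta\int_s^{s+\delta}E\big(|\Delta_r-\Delta_s|+|\Delta'_r-\Delta'_s|\big)\,dr\to0\qquad\text{as }\delta\downarrow0 .$$

Fix such an $s$. Let $(z_1,h_1)$ equal $(z,h)$ on $\{\Delta_s\ge\Delta_s'\}$ and $(z',h')$ elsewhere. For $r\ge s$ put $\Delta^1_r=\Delta_r(y,z_1,h_1)$, so that $\Delta_s^1=\Delta_s\vee\Delta'_s$. Fix $p\in(0,1)$. Below, $\varepsilon$ is small and the constants $c$ do not depend on $\varepsilon$.

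*Step 1: three solutions.* We construct $Y^0,Y^1,Y^2$ forward in time from

$$dY^i_r=-g(r,Y^i_r,Z^i_r)\,dr+Z^i_r\cdot dW_r,\qquad Y_0^0=y,\quad Y^1_0=Y^2_0=y+p\varepsilon .$$

Put $M=Y^1-Y^0$ and $N=Y^2-Y^0$, and let

$$\kappa=\inf\{r>s:|W_r-W_s|\ge\varepsilon^{1/2}\}\wedge(s+\varepsilon^{3/2}).$$

Choose the controls as follows.

- Up to time $s$ all three controls vanish.
- On $(s,\sigma_1]$, take $(Z^0,Z^1,Z^2)=(z_1-h_1,\,z_1,\,z_1)$. Here $M=N$. The time $\sigma_1$ is the first exit time of $M$ from $(0,\varepsilon)$, or $\kappa$ if that is earlier.
- On $(\sigma_1,\sigma]$, take $(Z^0,Z^1,Z^2)=(z',\,z'+h',\,z'-h')$. The time $\sigma$ is the first time $r\ge\sigma_1$ at which $M_rN_r=0$, or $\kappa$ if that is earlier.
- After $\sigma$ all three controls vanish.

The equations are Lipschitz in $Y^i$ and have bounded drifts. By (H.1), the processes are constant before $s$ and after $\sigma$. The definition of $\kappa$ gives $|Y^i-y|\le c\varepsilon^{1/2}$. Thus each $(Y^i,Z^i)$ is the bounded solution of (2) with terminal value $Y^i_\sigma$, and

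$$(7)\qquad \mathcal E_g[Y^i_\sigma]=Y^i_0,\qquad i=0,1,2.$$

In the second stage $M+N$ has no martingale part. Hence $M,N\ge0$ and $M+N\le 2\varepsilon+c\varepsilon^{3/2}\le3\varepsilon$ throughout.

*Step 2: the length of each stage.* Itô's formula gives the following drifts, with error terms that are bounded uniformly:

- in the first stage, $M(\varepsilon-M)$ has drift $-|h_1|^2+O(\varepsilon)$;
- in the first stage, $MN$ has drift $|h_1|^2+O(\varepsilon)$;
- in the second stage, $MN$ has drift $-|h'|^2+O(\varepsilon)$.

In the stages concerned, these processes lie between $0$ and $c\varepsilon^2$. By optional stopping, the conditional expected time that remains until $\sigma$ is at most $c\varepsilon^2$, from any stopping time in $[s,\sigma]$. Lemma 3 now gives

$$(8)\qquad E[(\sigma-s)^k]\le k!\,(c\varepsilon^2)^k,\qquad k\ge1.$$

Let $\Lambda=\{\sigma=\kappa\}$. On $\Lambda$, either $\sigma-s=\varepsilon^{3/2}$ or $|W_\sigma-W_s|\ge\varepsilon^{1/2}$. By (8) and the Markov and Burkholder–Davis–Gundy inequalities,

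$$(9)\qquad P(\Lambda)=O(\varepsilon^k)\qquad\text{for every }k.$$

Outside $\Lambda$ we have $M_{\sigma_1}(\varepsilon-M_{\sigma_1})=0$ and $M_\sigma N_\sigma=0$. Apply optional stopping to $M(\varepsilon-M)$ on $[s,\sigma_1]$ and to $MN$ on $[s,\sigma]$. The starting values are $p(1-p)\varepsilon^2$ and $p^2\varepsilon^2$, respectively. We obtain, in $L^1$ as $\varepsilon\to0$,

$$(10)\qquad \varepsilon^{-2}E\big[|h_1|^2(\sigma_1-s)\,\big|\,\mathcal F_s\big]\to p(1-p),\qquad \varepsilon^{-2}E\big[|h'|^2(\sigma-\sigma_1)\,\big|\,\mathcal F_s\big]\to p .$$

*Step 3: the fourth process.* Put $X=Y^1+Y^2-Y^0$ and $\zeta=Z^1+Z^2-Z^0$. Then $X$ has the form required in Lemma 4, with

$$D_r=g(r,X_r,\zeta_r)-g(r,Y^1_r,Z^1_r)-g(r,Y^2_r,Z^2_r)+g(r,Y^0_r,Z^0_r).$$

The control $\zeta$ equals $z_1+h_1$ in the first stage and $z'$ in the second. By (H.2),

$$D_r=|h_1|^2\Delta^1_r+O(\varepsilon^{1/2})\ \text{ on }(s,\sigma_1],\qquad D_r=-|h'|^2\Delta'_r+O(\varepsilon^{1/2})\ \text{ on }(\sigma_1,\sigma],$$

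and $D=0$ elsewhere.

We may replace $\Delta^1_r,\Delta'_r$ by their values at $s$. To see this, split the time interval at $s+K\varepsilon^2$. By (6) and (8),

$$E\int_s^\sigma\big(|\Delta_r-\Delta_s|+|\Delta'_r-\Delta'_s|\big)\,dr\le o(\varepsilon^2)+c\varepsilon^2/K$$

for every fixed $K$. So this expectation is $o(\varepsilon^2)$, and (10) yields

$$(11)\qquad \varepsilon^{-2}E\Big[\int_s^\sigma D_r\,dr\,\Big|\,\mathcal F_s\Big]\to p\big((1-p)\Delta^1_s-\Delta'_s\big)\qquad\text{in }L^1.$$

By (8), $\varepsilon^{-2}\int_s^\sigma|D_r|\,dr$ is bounded in every $L^k$. Therefore (11) holds in every $L^k$.

Let $(Y,Z)$ solve (2) with $\xi=X_\sigma$. Lemma 4 gives

$$\mathcal E_g[X_\sigma]-X_0=E\int_s^\sigma\Gamma_rD_r\,dr,$$

where $\sup_r\Gamma_r$ is bounded in $L^m$ uniformly in $\varepsilon$. Lemma 2 gives $|Y-y|\le c\varepsilon^{1/2}$. Itô's formula for $(Y-y)^2$, together with the BMO bound, then gives $E\int_0^T|Z_r|^2dr\le c\varepsilon^{1/2}$. It follows that $E\int_s^\sigma|\beta_r|^2dr\to0$.

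Consequently $\sup_{s\le r\le\sigma}|\Gamma_r-\Gamma_s|\to0$ in probability, and hence in $L^{m_1}$ for every $m_1<m$. Hölder's inequality and (11) give

$$(12)\qquad \varepsilon^{-2}\big(\mathcal E_g[X_\sigma]-X_0\big)=p\,E\big[\Gamma_s\big((1-p)\Delta_s^1-\Delta_s'\big)\big]+o(1).$$

*Step 4: use of submodularity.* Outside $\Lambda$ we have $Y^1_\sigma\wedge Y^2_\sigma=Y^0_\sigma$ and $Y^1_\sigma\vee Y^2_\sigma=X_\sigma$. Apply (0.3) to $Y^1_\sigma$ and $Y^2_\sigma$, and use (4), (7) and (9). This gives

$$\mathcal E_g[X_\sigma]\le Y_0^1+Y_0^2-Y_0^0+o(\varepsilon^2)=X_0+o(\varepsilon^2).$$

We have $(1-p)\Delta^1_s-\Delta'_s=(\Delta_s-\Delta'_s)^+-p\Delta^1_s$ and $E\Gamma_s\le e^{CT}$. So (12) implies

$$(13)\qquad \limsup_{\varepsilon\to0}E\big[\Gamma_s(\Delta_s-\Delta'_s)^+\big]\le p\,e^{CT}\|\Delta_s^1\|_\infty .$$

It remains to bound $\Gamma_s$ from below. On $[0,s]$ we have $|\beta|\le C(1+|Z|)$, and $E\int_0^T|Z_r|^2dr\le1$ for small $\varepsilon$. Hence $E\log\Gamma_s\ge-CT-C^2(T+1)$. Since also $E\Gamma_s\le e^{CT}$, the quantity $E[(\log\Gamma_s)^-]$ is bounded by a constant that depends only on $C$ and $T$.

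Suppose that $P(\Delta_s-\Delta'_s\ge a)=2b>0$ for some $a>0$. By Markov's inequality there is $\lambda>0$, independent of $p$ and of small $\varepsilon$, such that $P(\Gamma_s<\lambda)\le b$. The left-hand side of (13) is then at least $ab\lambda$. This is impossible for small $p$. $\square$

LEMMA 6. *If $\mathcal E_g[\cdot]$ is submodular, then* (5) *holds with bounded predictable processes $\theta$ and $\gamma$.*

PROOF. Apply Lemma 5 to all rational parameters and use continuity in $(z,h)$. Outside a $dt\times dP$-null set, and for rational $y$, the quantity $\Delta_t(y,z,h)$ equals a number $\gamma_t(y)$ that does not depend on $(z,h)$. The function $g(t,y,z)-\frac12\gamma_t(y)|z|^2$ is continuous in $z$, has zero second differences and vanishes at $z=0$. It is therefore linear in $z$.

By (H.2), the polynomial $g(t,y,\cdot)-g(t,y',\cdot)$ is bounded. It vanishes at $0$, so it is identically zero. Thus $g$ does not depend on $y$. The coefficients are linear combinations of the values $g(t,0,\pm e_i)$, so they are bounded and predictable. $\square$

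When $g$ has the form (5), define

$$\frac{dQ}{dP}=\exp\Big(\int_0^T\theta_r\cdot dW_r-\frac12\int_0^T|\theta_r|^2dr\Big),\qquad B_t=W_t-\int_0^t\theta_r\,dr .$$

Under $Q$, the process $B$ is an $(\mathcal F_t)$-Brownian motion with the predictable representation property. Equation (2) becomes

$$(14)\qquad dY_r=-\tfrac12\gamma_r|Z_r|^2\,dr+Z_r\cdot dB_r .$$

LEMMA 7. *Let $\mathcal E_g[\cdot]$ be submodular. If $M$ and $N$ are bounded nonnegative $Q$-martingales with $M_TN_T=0$, then*

$$(15)\qquad E_Q\int_0^T\gamma_r\,d\langle M,N\rangle_r\le0 .$$

PROOF. Let $R$ be a bounded $Q$-martingale, with $dR=v\cdot dB$. Let $(Y,Z)$ solve (14) with $Y_T=\varepsilon R_T$. Since $|Y|\le c\varepsilon$, Itô's formula for $Y^2$ gives $E_Q[\int_t^T|Z_r|^2dr\,|\,\mathcal F_t]\le c\varepsilon^2$ for small $\varepsilon$. Hence

$$\hat Y_t:=Y_t-\varepsilon R_t=\tfrac12E_Q\Big[\int_t^T\gamma_r|Z_r|^2dr\,\Big|\,\mathcal F_t\Big]$$

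is bounded by $c\varepsilon^2$. Itô's formula for $\hat Y^2$ now gives $E_Q\int_0^T|Z_r-\varepsilon v_r|^2dr\le c\varepsilon^4$. It follows that

$$\mathcal E_g[\varepsilon R_T]=\varepsilon R_0+\tfrac12\varepsilon^2E_Q\int_0^T\gamma_r\,d\langle R\rangle_r+O(\varepsilon^3).$$

We have $M_T\wedge N_T=0$ and $M_T\vee N_T=M_T+N_T$. Submodularity therefore gives

$$\mathcal E_g[\varepsilon(M_T+N_T)]\le\mathcal E_g[\varepsilon M_T]+\mathcal E_g[\varepsilon N_T].$$

Comparing the terms of order $\varepsilon^2$ proves (15). $\square$

LEMMA 8. *Let $\gamma$ be bounded and predictable. Suppose that* (15) *holds for all pairs $M,N$ as in Lemma* 7. *Then $\gamma$ agrees $dt\times dP$-almost everywhere with a nonnegative adapted process whose paths are nondecreasing and left-continuous.*

PROOF. Let $\mathcal T\subset(0,T)$ be the set of right Lebesgue points of $r\mapsto\gamma_r\in L^1(Q)$. It has full measure. Fix $s<t$ in $\mathcal T$, a number $p\in(0,1]$, and a bounded $\mathcal F_t$-measurable variable $L\ge1$. Put $L_r=E_Q[L|\mathcal F_r]$.

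Choose $k_p\in[-\infty,\infty)$ so that a standard normal variable exceeds $k_p$ with probability $p$. For small $\delta$ define

$$S_r=Q\big(B^1_{s+\delta}-B^1_s>k_p\sqrt\delta\,\big|\,\mathcal F_r\big),\qquad U_r=Q\big(B^1_{t+\delta}-B^1_t>0\,\big|\,\mathcal F_r\big).$$

The martingale $S$ moves from $p$ to $\{0,1\}$ during $[s,s+\delta]$. The martingale $U$ moves from $\frac12$ to $\{0,1\}$ during $[t,t+\delta]$. Put $M=2SU$ and

$$N_r=\begin{cases}pL_r,& r\le s,\\ L_sS_r,& s\le r\le s+\delta,\\ L_sS_{s+\delta}L_r/L_{s+\delta},& s+\delta\le r\le t,\\ 2N_t(1-U_r),& r\ge t.\end{cases}$$

These are bounded nonnegative $Q$-martingales, and $M_TN_T=0$. The martingale $M$ is constant outside the two short intervals, so (15) reads

$$(16)\qquad E_Q\Big[L_s\int_s^{s+\delta}\gamma_r\,d\langle S\rangle_r\Big]\le4E_Q\Big[M_tN_t\int_t^{t+\delta}\gamma_r\,d\langle U\rangle_r\Big].$$

By Brownian scaling, $d\langle S\rangle_r=\delta^{-1}w((r-s)/\delta)\,dr$, where $w$ is an integrable random function on $[0,1]$ whose law does not depend on $\delta$. For every $K$,

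$$E_Q\int_s^{s+\delta}|\gamma_r-\gamma_s|\,d\langle S\rangle_r\le\frac K\delta\int_s^{s+\delta}E_Q|\gamma_r-\gamma_s|\,dr+2\|\gamma\|_\infty E_Q\int_0^1wI_{[w>K]}\,du .$$

So the left-hand side tends to $0$ with $\delta$. The same argument applies to $U$ at time $t$. Also,

$$E_Q[\langle S\rangle_T|\mathcal F_s]=p(1-p),\qquad E_Q[\langle U\rangle_T|\mathcal F_t]=\tfrac14 .$$

The left-hand side of (16) therefore tends to $p(1-p)E_Q[L\gamma_s]$. Since $S_{s+\delta}^2=S_{s+\delta}$, the right-hand side equals

$$E_Q\big[S_{s+\delta}(L_s/L_{s+\delta})L\gamma_t\big]+o(1).$$

As $\delta\to0$, we have $L_{s+\delta}\to L_s$ and $E_Q[L\gamma_t|\mathcal F_{s+\delta}]\to E_Q[L\gamma_t|\mathcal F_s]$ in $L^1(Q)$. Moreover, $E_Q[S_{s+\delta}|\mathcal F_s]=p$. So the right-hand side tends to $pE_Q[L\gamma_t]$. We have proved that

$$(1-p)E_Q[L\gamma_s]\le E_Q[L\gamma_t].$$

Take $L=1+KI_A$ with $A\in\mathcal F_t$, and let $K\to\infty$. The choice $p=1$ gives $\gamma_t\ge0$ almost surely. Letting $p\to0$ gives $\gamma_s\le\gamma_t$ almost surely.

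Finally, let $\mathcal T_0$ be a countable dense subset of $\mathcal T$. Put $\tilde\gamma_t=\sup\{\gamma_s^+:s\in\mathcal T_0,\ s<t\}$, with $\tilde\gamma_0=0$. This process is adapted, nondecreasing and left-continuous. For $t\in\mathcal T$ we have $\tilde\gamma_t\le\gamma_t\le\tilde\gamma_{t+}$ almost surely. A monotone path has only countably many jumps, so $\tilde\gamma=\gamma$ almost everywhere. $\square$

PROOF OF THEOREM 1. It is clear that (ii) implies (i).

*Sufficiency.* Assume (iii), and fix $\xi,\eta\in L^\infty$. Put $t_k=kT/n$, and let $\gamma^n_r=\gamma_{t_k}$ for $r\in(t_k,t_{k+1}]$. Let $Y^{n,0},\dots,Y^{n,3}$ solve (14), with $\gamma^n$ in place of $\gamma$, for the terminal values

$$\xi\wedge\eta,\qquad \xi,\qquad \eta,\qquad \xi\vee\eta,$$

in this order. By Lemma 2, the numbers $x_i=Y^{n,i}_r$ are ordered as in Lemma 1. By Itô's formula, $u_{\gamma_{t_k}}(Y^{n,i}_r)$ is a bounded $Q$-martingale for $r\in[t_k,t_{k+1}]$.

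At time $T$, (1) holds with equality for every parameter. Suppose that (1) holds at time $t_{k+1}$ with parameter $\gamma_{t_{k+1}}$. Since $\gamma_{t_k}\le\gamma_{t_{k+1}}$, Lemma 1 shows that it holds at that time with parameter $\gamma_{t_k}$. Taking conditional expectations, it holds with parameter $\gamma_{t_k}$ at every time in $[t_k,t_{k+1}]$. By backward induction, and Lemma 1 with $\gamma'=0$,

$$(17)\qquad Y^{n,3}_t+Y^{n,0}_t\le Y^{n,1}_t+Y^{n,2}_t,\qquad t\in[0,T].$$

Let $(Y^i,Z^i)$ be the corresponding solutions for $\gamma$. Apply Lemma 4 to the generator with coefficient $\gamma^n$, with $X=Y^i$ and $D=\frac12(\gamma^n-\gamma)|Z^i|^2$. This gives

$$E|Y^{n,i}_t-Y^i_t|^{m'}\le c\,E\Big[\Big(\int_0^T(\gamma_r-\gamma^n_r)|Z^i_r|^2dr\Big)^{m'}\Big],$$

with $m'$ and $c$ independent of $n$. We have $\gamma^n\to\gamma$ almost everywhere. The right-hand side therefore tends to $0$, by Lemma 3 and dominated convergence. Passing to the limit in (17) proves (ii).

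*Necessity.* Assume (i). Lemma 6 gives the form (5). Lemmas 7 and 8 show that $\gamma$ can be chosen as in (iii). $\square$

COROLLARY 1. *Suppose, in addition, that $g$ is uniformly Lipschitz in $z$. Then $\mathcal E_g$ is submodular if and only if $g=\theta_t\cdot z$. In that case $\mathcal E_g$ is the linear expectation $E_Q$.*

COROLLARY 2. *Suppose that $g=g(y,z)$ depends on neither $t$ nor $\omega$. Then $\mathcal E_g$ is submodular if and only if $g=\theta\cdot z+\frac12\gamma|z|^2$ with constants $\theta$ and $\gamma\ge0$. In that case $\mathcal E_g[\xi]=u_\gamma^{-1}(E_Q[u_\gamma(\xi)])$.*

Both corollaries follow directly from (5).

REMARK 1. 1. The Choquet integral of a concave capacity is submodular. For such capacities, Corollary 1 contains the theorems of Chen, Chen and Davison (2005) and Hu (2009). It also allows random generators and does not assume comonotonic additivity. Those theorems cover capacities that are not concave as well, and ours does not.

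2. Apply Theorem 1 to the generator $-g(t,-y,-z)$. It follows that $\mathcal E_g$ satisfies the reverse of (0.3) if and only if (5) holds with $\gamma$ nonpositive and nonincreasing.

**4. Dynamic risk measures and relative entropy.** A dynamic risk measure need not be given by a BSDE satisfying (H.2). The essential supremum is one example. We now show that Theorem 1 nevertheless determines the submodular ones.

We regard random variables as losses. Let $\rho_\sigma:L^\infty\to L^\infty(\mathcal F_\sigma)$ be a family of maps indexed by the stopping times $\sigma\le T$, with the following properties.

(R.1) $\rho_\sigma$ is monotone and convex, and $\rho_\sigma(0)=0$. For $\eta\in L^\infty(\mathcal F_\sigma)$ and $A\in\mathcal F_\sigma$, we have $\rho_\sigma(\xi+\eta)=\rho_\sigma(\xi)+\eta$ and $\rho_\sigma(I_A\xi)=I_A\rho_\sigma(\xi)$.

(R.2) If $\xi_n\uparrow\xi$, then $\rho_\sigma(\xi_n)\uparrow\rho_\sigma(\xi)$.

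(R.3) $\rho_\sigma(\rho_\tau(\xi))=\rho_\sigma(\xi)$ whenever $\sigma\le\tau$.

(R.4) $\rho_\sigma(\xi)\ge E[\xi|\mathcal F_\sigma]$.

In this section $Q$ ranges over all probability measures equivalent to $P$, and $q$ denotes the Girsanov kernel of $Q$:

$$\frac{dQ}{dP}=\exp\Big(\int_0^Tq_r\cdot dW_r-\frac12\int_0^T|q_r|^2dr\Big).$$

The relative entropy is $H(Q|P)=\frac12E_Q\int_0^T|q_r|^2dr$. The next result is the representation theorem of Delbaen, Peng and Rosazza Gianin (2010), with the signs changed from utilities to losses.

LEMMA 9. *Assume* (R.1)–(R.4). *There is a predictable integrand $f(t,\omega,q)\in[0,\infty]$, convex and lower semicontinuous in $q$, with $f(t,0)=0$, such that*

$$c(Q):=\sup_{\xi\in L^\infty}\big(E_Q\xi-\rho_0(\xi)\big)=E_Q\int_0^Tf(r,q_r)\,dr$$

*and*

$$\rho_t(\xi)=\operatorname*{ess\,sup}_{Q\sim P}E_Q\Big[\xi-\int_t^Tf(r,q_r)\,dr\,\Big|\,\mathcal F_t\Big].$$

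We also need the usual duality for convex generators.

LEMMA 10. *Let $n\ge1$, let $f$ have the properties stated in Lemma* 9, *and put $F(t,q)=f(t,q)+|q|^2/(2n)$. Then $g(t,z)=\sup_q\,(q\cdot z-F(t,q))$ satisfies* (H.1) *and* (H.2), *and*

$$\mathcal E_g[\xi]=\sup_{Q\sim P}E_Q\Big[\xi-\int_0^TF(r,q_r)\,dr\Big].$$

PROOF. Since $F$ is strongly convex, $g$ is differentiable and $\nabla g$ is $n$-Lipschitz. Also $0\le g\le n|z|^2/2$, so $g(t,0)=0$ and $\nabla g(t,0)=0$. This gives (H.1) and (H.2). The conjugate of a predictable convex integrand is again predictable.

Let $(Y,Z)$ solve (2). Under $Q$, the process $Y+\int(g(r,Z_r)-q_r\cdot Z_r)\,dr$ is a local martingale, and $g(r,Z_r)-q_r\cdot Z_r\ge-F(r,q_r)$. We localize and pass to the limit, using that $Y$ is bounded and $F\ge0$. This gives $Y_0\ge E_Q[\xi-\int_0^TF\,dr]$. Equality holds for $q=\nabla g(r,Z_r)$, which is in BMO and so defines a measure $Q\sim P$. $\square$

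We use the following conventions for $|q|^2/(2\gamma)$. It is $0$ if $q=0$ or $\gamma=\infty$. It is $+\infty$ if $q\ne0$ and $\gamma=0$.

THEOREM 2. *Assume* (R.1)–(R.4). *Then $\rho_0$ is submodular if and only if there is an adapted process $\gamma$, with values in $[0,\infty]$ and nondecreasing left-continuous paths, such that*

$$(18)\qquad \rho_t(\xi)=\operatorname*{ess\,sup}_{Q\sim P}E_Q\Big[\xi-\int_t^T\frac{|q_r|^2}{2\gamma_r}\,dr\,\Big|\,\mathcal F_t\Big]$$

*for all $\xi\in L^\infty$ and $t\in[0,T]$.*

PROOF. *Sufficiency.* Let $R(\xi)$ be the right-hand side of (18) at $t=0$. Let $R^n(\xi)$ be the same expression with the penalty $|q|^2/(2\gamma)+|q|^2/(2n)$. By Lemma 10, $R^n$ is the $g$-expectation with

$$g=\tfrac12\gamma^n_t|z|^2,\qquad \gamma^n=(1/\gamma+1/n)^{-1}.$$

The process $\gamma^n$ is bounded, nonnegative and nondecreasing. By Theorem 1, $R^n$ is submodular.

Given $Q$, replace $q$ by $0$ after the first time that $\int_0^t|q_r|^2dr$ reaches $k$. The resulting measure $Q_k$ has finite entropy, and its penalty is at most that of $Q$. Also $Q_k\to Q$ in total variation. So the supremum defining $R$ may be restricted to measures of finite entropy, and therefore $R^n\uparrow R$. A pointwise limit of submodular functionals is submodular.

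*Necessity.* We regularize $\rho_0$ by an inf-convolution, as in Barrieu and El Karoui (2005). Put $\ell(x)=e^x-1$ and

$$\varphi(\xi)=\inf_{\eta\in L^\infty}\big\{\rho_0(\eta)+E[\ell(\xi-\eta)]\big\}.$$

This functional is monotone, convex and cash additive. It is finite because $\varphi(\xi)\ge E\xi$ by (R.4).

We first check that $\varphi$ is submodular, by the partial minimization argument of Topkis (1978). Convexity of $\ell$ gives, pointwise,

$$\ell(\xi\vee\xi'-\eta\vee\eta')+\ell(\xi\wedge\xi'-\eta\wedge\eta')\le\ell(\xi-\eta)+\ell(\xi'-\eta').$$

Take expectations and add (0.3) for $\rho_0$ at $\eta,\eta'$. We obtain

$$\varphi(\xi\vee\xi')+\varphi(\xi\wedge\xi')\le\rho_0(\eta)+E[\ell(\xi-\eta)]+\rho_0(\eta')+E[\ell(\xi'-\eta')].$$

Taking the infimum over $\eta$ and $\eta'$ shows that $\varphi$ is submodular.

Next we identify $\varphi$. By convex duality on $L^\infty$, we have $\varphi(\xi)=\sup_\mu(\mu(\xi)-\varphi^*(\mu))$. Here $\mu$ ranges over the finitely additive probabilities that vanish on $P$-null sets. The conjugate of an inf-convolution is the sum of the conjugates, so

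$$\varphi^*(\mu)=c(\mu)+\sup_{\zeta\in L^\infty}\big\{\mu(\zeta)-E[\ell(\zeta)]\big\},$$

where $c(\mu)\ge0$ is defined by the same supremum as in Lemma 9. If $\mu$ is countably additive, the last term is $H(\mu|P)$. Otherwise there are sets $A_j\downarrow\varnothing$ with $\inf_j\mu(A_j)>0$, and the choices $\zeta=KI_{A_j}$ show that this term is infinite.

The function $\varphi^*$ is convex and $\varphi^*(P)=0$. Replacing $\mu$ by $(1-\delta)\mu+\delta P$ and letting $\delta\to0$, we may restrict the supremum to measures equivalent to $P$. By Lemma 9,

$$\varphi(\xi)=\sup_{Q\sim P}E_Q\Big[\xi-\int_0^T\Big(f(r,q_r)+\tfrac12|q_r|^2\Big)dr\Big].$$

By Lemma 10, $\varphi=\mathcal E_g$, where $g$ is the conjugate of $f+\frac12|q|^2$ and $0\le g\le\frac12|z|^2$.

Theorem 1 now applies to $g$. Since $g\ge0$, the linear term in (5) vanishes. Thus $g=\frac12k_t|z|^2$, where $k$ is adapted, nondecreasing and left-continuous, with values in $[0,1]$. Taking conjugates again gives, almost everywhere,

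$$f(t,q)=\frac{|q|^2}{2k_t}-\frac{|q|^2}{2}=\frac{|q|^2}{2\gamma_t},\qquad \gamma_t=\frac{k_t}{1-k_t}\in[0,\infty].$$

The process $\gamma$ has the required properties, and Lemma 9 gives (18). $\square$

REMARK 2. Theorem 2 assumes no domination from above, strict monotonicity, law invariance or Lebesgue continuity. It does depend on the filtration. If all information arrives at a single date, every static risk measure is time-consistent, and no such rigidity can hold.

The last example shows that submodularity depends on the order in which risks are evaluated.

EXAMPLE 2. Let $0<t_0<T$ and $a,b>0$, and put

$$\mathcal E[\xi]=\frac1a\log E\Big[\big(E[e^{b\xi}|\mathcal F_{t_0}]\big)^{a/b}\Big].$$

This is the $g$-expectation with $g=\frac12\gamma_t|z|^2$, where $\gamma=a$ up to time $t_0$ and $\gamma=b$ afterwards. It is convex and time-consistent for all $a,b$, and each of its two steps is submodular by itself. By Theorem 1, $\mathcal E$ is submodular if and only if $a\le b$.
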